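\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm,letterpaper]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}

\title{A short derivation of Brinkman's term for steady Navier-Stokes flows with prescribed flux or pressure drop in a junction of pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
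\noindent
A viscous incompressible fluid flows steadily through a junction of pipes containing particles of size $\eps^3$, spaced $\eps$ apart, with given velocities. Either the fluxes or the Bernoulli pressure drops are assigned at the outlets. H\"ofer, Mecherbet and Sperone proved that, for data of any size, the limit $\eps\to0$ obeys the Navier-Stokes equations with a Brinkman term. We give a short proof of their theorem, based on two logarithmic cut-offs. The first, placed around each particle, identifies the Brinkman term from energy bounds alone, without a restriction operator or decay estimates. The second is Hopf's cut-off along the wall. It yields the uniform bounds by one energy estimate instead of a contradiction argument, and it removes the hypothesis that no particle lies near the outlets.

\smallskip\noindent
{\bf AMS Subject Classification:} 76M50, 76D05, 35B27.\\
{\bf Keywords:} homogenization, Brinkman's law, mixed boundary conditions, Leray-Hopf inequality.
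\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A cloud of small solid particles slows down a viscous fluid that is pumped through a system of pipes. Homogenization describes this effect by letting the number of particles grow while their size shrinks. For particles of diameter $\eps^\alpha$ at mutual distance $\eps$, the outcome is known from the work of Marchenko \& Khruslov \cite{MK} and Allaire \cite{Allaire}, among others:
\begin{itemize}[leftmargin=6mm,itemsep=0pt]
\item if $\alpha>3$, the limit flow does not feel the particles;
\item if $\alpha=3$, the equations acquire the friction term proposed by Brinkman \cite{Brinkman};
\item if $\alpha<3$, friction prevails and one obtains Darcy's law.
\end{itemize}
The critical case was later extended to moving spheres \cite{DGR,Hillairet}, to moving particles of general shape \cite{HiMoSu} and to random configurations \cite{GH}.

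In a finite pipe one must also choose conditions on the artificial outlets. A natural choice involves the Bernoulli pressure, and prescribes either the pressure drop or the net flux \cite{HRT}. When the flux is large, the a priori estimate is not immediate. In \cite{KPR,Sperone1} it is obtained by contradiction, from Bernoulli's law for a limiting Euler flow. Sperone \cite{Sperone2} made this argument uniform in $\eps$ for $\alpha>3$. Recently H\"ofer, Mecherbet \& Sperone \cite{HMS} treated the critical case $\alpha=3$, for a junction of pipes and moving particles of different shapes, and derived the Brinkman system for arbitrary data. Their bounds for the flux problem require a neighbourhood of the outlets to be free of particles, and \cite[Remark 4.4]{HMS} asks whether this can be avoided.

The purpose of this paper is to give a much shorter proof of the main results of \cite{HMS}, namely Theorems 2.3 and 2.4 there, which are contained in Theorem \ref{thm:main} below. We keep the three steps of the energy method, and carry them out as follows.
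\begin{itemize}[leftmargin=8mm]
\item[(a)] \emph{Uniform bounds.} The outlets all lie on one component of the boundary, so the flux can be carried by a thin layer along the wall. Hopf's cut-off then makes the convective term small, and the bounds follow from the energy identity. No Euler limit, Bernoulli law or regularity up to the outlets is needed. Particles may approach the outlets, which answers the question above.
\item[(b)] \emph{Test functions.} We truncate the exterior Stokes flow of each particle by a scalar function $\chi$ that decreases logarithmically between the scales $\eps^3$ and $\eps^2$. The only quantitative property of $\nabla\chi$ that we use is $\|\nabla\chi\|_{L^3}\to0$. The divergence of the truncated flow tends to zero in $L^2$ and need not be corrected.
\item[(c)] \emph{Passage to the limit.} One application of Green's formula produces the drag on each particle. Every error term contains $\nabla\chi$, and is small by H\"older's inequality with exponents $3$, $2$, $6$.
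\end{itemize}
Steps (b) and (c) replace the restriction operator of \cite{HMS}, the auxiliary Stokes problems in annuli, and the pointwise decay estimates, uniform in the shape, on which \cite{HiMoSu,HMS} rely. They apply directly to all test functions of finite energy.

The individual tools are not new. The cut-off in (a) is due to Hopf \cite{Hopf}. Flux carriers of this kind, including those built from the magnetic field of a closed contour, are classical for domains with outlets to infinity \cite{LS,KP}; see \cite{GKRS} for a recent use in planar junctions. We adapt them to the mixed boundary conditions and to the perforation. Correcting a test function by one-particle solutions goes back to \cite{CM,Allaire}, and the way the drag is read off in (c) is close to \cite{Hillairet,HiMoSu,HMS}. Spreading a cut-off over many scales is a continuous form of De Giorgi's averaging method, which Ansini \& Braides \cite{AB} applied to perforated domains. Lemma \ref{lem:correction} is a variant of a construction of Diening, Feireisl \& Lu \cite{DFL}.

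Section \ref{sec:setting} describes the problem and states the homogenization theorem. Section \ref{sec:prelim} constructs the flux carrier and the test functions. Section \ref{sec:proofs} proves the uniform bounds and the theorem. The Appendix proves two short lemmas on the flow past one particle and on the capacity densities. The proof of Theorem \ref{thm:main} uses only Lemma \ref{lem:local}, Proposition \ref{prop:test} and the Appendix. No result of \cite{HMS} is used.

\section{The problem and the main result}\label{sec:setting}

\subsection{The junction of pipes}

We work with the domains of \cite[Definition 2.1]{HMS}.

\begin{definition}
Let $M\ge2$. A bounded, simply connected Lipschitz domain $\Omega\subset\R^3$ with connected boundary is \textbf{admissible} if the following holds.
\begin{itemize}[itemsep=0pt]
\item $\Omega$ contains disjoint cylinders $\Omega_k=\Theta_k\times(0,\ell_k)$, $1\le k\le M$, each written in its own Cartesian coordinates $(y,z)$, where $\Theta_k$ is a bounded planar domain of class $\mathcal C^2$.
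\item $\partial\Omega$ consists of the \emph{outlets} $\Gamma_k=\Theta_k\times\{\ell_k\}$ and of a compact $\mathcal C^2$ surface $\Gamma_W$, the \emph{wall}, which contains the lateral boundaries of the cylinders.
\end{itemize}
\end{definition}

From now on $\Omega$ is admissible and $\nu$ is its outward unit normal. We set
\[
X=\{v\in H^1(\Omega;\R^3): v=0\text{ on }\Gamma_W,\ v\times\nu=0\text{ on each }\Gamma_k\},
\qquad F_k(v)=\int_{\Gamma_k}v\cdot\nu .
\]
On $X$ the norm $\|\nabla v\|_{L^2}$ is equivalent to the $H^1$ norm. Norms and integrals without a domain refer to $\Omega$.

Fix smooth functions $\zeta_k(z)$ equal to $0$ near $z=0$ and to $1$ near $z=\ell_k$, and functions $\beta_k\in\mathcal C_c^\infty(\Theta_k)$ of integral $1$. The fields $\omega_k=\beta_k(y)\zeta_k(z)e_z$, extended by zero outside $\Omega_k$, satisfy
\begin{equation}\label{eq:omega}
\omega_k\in X,\qquad F_i(\omega_k)=\delta_{ik}.
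\end{equation}

\subsection{The perforated domain}

Fix $\delta_0,\delta_1>0$. Let $(K_n)_{n\ge1}$ be bounded, simply connected $\mathcal C^2$ domains with connected boundaries, such that $0\in K_n$ and $\overline{K_n}\subset B(0,\delta_0)$. For each small $\eps>0$ we are given points $\xi_1^\eps,\dots,\xi_{N(\eps)}^\eps$ such that the balls
\[
B_n^\eps=B(\xi_n^\eps,\delta_1\eps)
\]
are pairwise disjoint and contained in $\Omega$. In particular $N(\eps)\le C\eps^{-3}$. We always assume $\eps<\min\{1/2,\delta_1/\delta_0\}$. The particles, the fluid domain and the space of test functions are
\[
K_n^\eps=\xi_n^\eps+\eps^3K_n,\qquad K_\eps=\bigcup_nK_n^\eps,\qquad
\Omega_\eps=\Omega\setminus\overline{K_\eps},\qquad X_\eps=\{v\in X:v=0\text{ in }K_\eps\}.
\]
Sums and unions over $n$ run from $1$ to $N(\eps)$.

The homogenization theorem requires nothing more of the shapes. Only for the uniform estimate of the pressure shall we use the following condition.
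\begin{itemize}[leftmargin=10mm]
\item[(J)] The domains $B(0,\delta_0)\setminus\overline{K_n}$ have a uniform John constant, and there is $\varrho<\delta_0$ such that $K_n\subset B(0,\varrho)$ for all $n$.
\end{itemize}
The John condition is a standing hypothesis in \cite{HMS}. The margin $\varrho<\delta_0$ is not listed among the hypotheses there, but it is used in the proof of \cite[Lemma A.1]{HMS} and, through the cut-off functions of \cite[Section 3]{DFL}, in the pressure estimate. We therefore state it explicitly.

\subsection{The fluid equations}

Let $f\in L^2(\Omega;\R^3)$, and let $\mu_n^\eps\in\R^3$ be the velocity of $K_n^\eps$. The fluid velocity $u_\eps$ and the Bernoulli pressure $\Phi_\eps$ satisfy
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&-\Delta u_\eps+(\nabla\times u_\eps)\times u_\eps+\nabla\Phi_\eps=f,\quad\nabla\cdot u_\eps=0\quad\text{in }\Omega_\eps,\\
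&u_\eps=0\ \text{ on }\Gamma_W,\qquad u_\eps=\mu_n^\eps\ \text{ on }\partial K_n^\eps,\\
&u_\eps\times\nu=0,\quad-\partial_\nu(u_\eps\cdot\nu)+\Phi_\eps=p_k^\eps\quad\text{on }\Gamma_k,\ 1\le k\le M,
\end{aligned}
\right.
\end{equation}
with constants $p_k^\eps$. The system is completed in one of two ways.
\begin{itemize}[leftmargin=6mm]
\item In the \textbf{prescribed net flux problem} we are given $\F_1,\dots,\F_M$ with $\sum_k\F_k=0$, and we require $F_k(u_\eps)=\F_k$. The constants $p_1^\eps,\dots,p_{M-1}^\eps$ are unknown, and $p_M^\eps=0$.
\item In the \textbf{prescribed pressure drop problem} the constants $p_k^\eps=p_k$ are given.
\end{itemize}
We always extend $u_\eps$ by $\mu_n^\eps$, and $\Phi_\eps$ by $0$, inside $K_n^\eps$.

\begin{definition}\label{def:weak}
A \textbf{weak solution} of either problem is a pair $(u_\eps,\Phi_\eps)\in X\times L^2(\Omega)$, together with constants $p_k^\eps$, such that $\nabla\cdot u_\eps=0$, $(u_\eps,\Phi_\eps)=(\mu_n^\eps,0)$ in $K_n^\eps$, the corresponding condition above holds, and for all $\varphi\in X_\eps$
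\begin{equation}\label{eq:weak}
\int\nabla u_\eps:\nabla\varphi+\int((\nabla\times u_\eps)\times u_\eps)\cdot\varphi-\int\Phi_\eps\,\nabla\cdot\varphi+\sum_{k=1}^Mp_k^\eps F_k(\varphi)=\int f\cdot\varphi .
\end{equation}
\end{definition}

The solutions considered in \cite{HMS} belong to $H^2(\Omega_\eps)\times H^1(\Omega_\eps)$ and solve \eqref{eq:NS} in strong form. An integration by parts shows that they are weak solutions in this sense.

\subsection{Assumptions and main result}

As in \cite{HMS}, we assume that $N(\eps)^{-1}\sum_n|\mu_n^\eps|^2$ is bounded. We use only the consequence
\begin{equation}\label{eq:kinetic}
\sup_\eps\ \eps^3\sum_n|\mu_n^\eps|^2<\infty .
\end{equation}
Let $\G_n\in\R^{3\times3}$ be the Stokes resistance matrix of $K_n$, defined in \eqref{eq:drag}. We also assume that there are $\G\in L^2(\Omega;\R^{3\times3})$ and $\J\in L^2(\Omega;\R^3)$ such that, as $\eps\to0$,
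\begin{equation}\label{eq:densities}
\eps^3\sum_n\phi(\xi_n^\eps)\,\G_n\to\int\phi\,\G,\qquad
\eps^3\sum_n\phi(\xi_n^\eps)\,\G_n\mu_n^\eps\to\int\phi\,\J\qquad\forall\phi\in\mathcal C_c^\infty(\Omega).
\end{equation}
In \cite{HMS} this convergence is assumed for all Lipschitz test functions.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:kinetic} and \eqref{eq:densities}. Let $(u_\eps,\Phi_\eps)$ be weak solutions of the prescribed net flux problem, or of the prescribed pressure drop problem. Suppose that, along a sequence $\eps\to0$,
\[
u_\eps\wto u\ \text{ in }H^1(\Omega;\R^3),\qquad\Phi_\eps\wto\Phi\ \text{ in }L^2(\Omega).
\]
Then, along this sequence, each $p_k^\eps$ has a limit $p_k$, and $(u,\Phi)$ is a weak solution of
\[
\left\{
\begin{aligned}
&-\Delta u+(\nabla\times u)\times u+\nabla\Phi+\G u-\J=f,\quad\nabla\cdot u=0\quad\text{in }\Omega,\\
&u=0\ \text{ on }\Gamma_W,\\
&u\times\nu=0,\quad-\partial_\nu(u\cdot\nu)+\Phi=p_k\quad\text{on }\Gamma_k,\ 1\le k\le M.
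\end{aligned}
\right.
\]
That is, $u\in X$, $\nabla\cdot u=0$, and for all $\varphi\in X$
\begin{equation}\label{eq:limit}
\int\nabla u:\nabla\varphi+\int\big((\nabla\times u)\times u+\G u-\J\big)\cdot\varphi-\int\Phi\,\nabla\cdot\varphi+\sum_{k=1}^Mp_kF_k(\varphi)=\int f\cdot\varphi .
\end{equation}
In the flux problem, $F_k(u)=\F_k$ for all $k$, and $p_M=0$. In the pressure drop problem, the $p_k$ are the prescribed constants.
\end{theorem}

\begin{remark}
Theorem \ref{thm:bounds} shows that, under (J), weak solutions exist and are uniformly bounded for small $\eps$, whatever the size of the data. Hence every sequence $\eps\to0$ has a subsequence to which Theorem \ref{thm:main} applies. We do not discuss $H^2$ regularity at fixed $\eps$, nor values of $\eps$ away from $0$, since neither matters for the limit.
\end{remark}

\section{Preliminary results}\label{sec:prelim}

The letter $C$ denotes constants that may depend on the geometry and on the data, but not on $\eps$ or $n$. We write $\bar v_n$ for the mean of a field $v$ over $B_n^\eps$. The Sobolev-Poincar\'e and Cauchy-Schwarz inequalities give
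\begin{equation}\label{eq:SP}
\|v-\bar v_n\|_{L^6(B_n^\eps)}\le C\|\nabla v\|_{L^2(B_n^\eps)},\qquad
\eps^{3/2}|\bar v_n|\le C\|v\|_{L^2(B_n^\eps)} .
\end{equation}
We shall also use the solvability of the divergence equation \cite{ADM,DRS}:
\begin{itemize}[leftmargin=10mm]
\item[(D)] Let $U$ be a bounded John domain, for instance a bounded Lipschitz domain. If $g\in L^2(U)$ has zero mean, there is $w\in H_0^1(U;\R^3)$ with $\nabla\cdot w=g$ and $\|\nabla w\|_{L^2(U)}\le C\|g\|_{L^2(U)}$. The constant depends only on the John constant of $U$.
\end{itemize}

\subsection{Solenoidal corrections and construction of a flux carrier}

\begin{lemma}\label{lem:local}
Let $U=B(0,2\delta_0)$. Let $K=B(0,\delta_0)$ or, if \textup{(J)} holds, $K=K_n$. For every $v\in H^1(U;\R^3)$ with $\nabla\cdot v=0$ in $K$, there is a divergence-free $Z\in H_0^1(U;\R^3)$ such that $Z=v$ in $K$ and
\[
\|\nabla Z\|_{L^2(U)}\le C\big(\|\nabla v\|_{L^2(U)}+\|v\|_{L^6(U)}\big).
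\]
This estimate is invariant under translations and dilations.
\end{lemma}

\begin{proof}
Let $U'=U$ in the first case and $U'=B(0,\delta_0)$ in the second. Fix $\theta\in\mathcal C_c^\infty(U')$, independent of $n$, with $\theta=1$ on $K$. The function $\nabla\cdot(\theta v)$ vanishes in $K$, so it has zero mean on $U'\setminus\overline K$. By (D), it is the divergence of some $w\in H_0^1(U'\setminus\overline K;\R^3)$ with $\|\nabla w\|_{L^2(U)}\le C\|v\|_{H^1(U)}$. Take $Z=\theta v-w$.
\end{proof}

\begin{lemma}\label{lem:correction}
Let $v\in H^1(\Omega;\R^3)$ and $m_1,\dots,m_{N(\eps)}\in\R^3$. Suppose either that $\nabla\cdot v=0$ in $\Omega$, or that \textup{(J)} holds and $\nabla\cdot v=0$ in $K_\eps$. Then there is a divergence-free $Z\in H_0^1(\Omega;\R^3)$ such that $v-Z=m_n$ in each $K_n^\eps$, and
\[
\|\nabla Z\|_{L^2}^2\le C\Big(\|v\|_{H^1}^2+\eps^3\sum_n|m_n|^2\Big),\qquad
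\|Z\|_{L^3}\le C\eps\|\nabla Z\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:local}, rescaled, to $v-m_n$ in each ball $U_n=B(\xi_n^\eps,2\delta_0\eps^3)$, and let $Z$ be the sum of the resulting fields. Since $|U_n|^{1/6}=C\eps^{3/2}$, \eqref{eq:SP} gives
\[
\|v-m_n\|_{L^6(U_n)}\le\|v-\bar v_n\|_{L^6(B_n^\eps)}+C\eps^{3/2}|\bar v_n-m_n|
\le C\big(\|v\|_{H^1(B_n^\eps)}+\eps^{3/2}|m_n|\big).
\]
The first estimate follows by summing squares. The support of $Z$ has measure at most $C\eps^6$, so $\|Z\|_{L^3}\le C\eps\|Z\|_{L^6}$, which gives the second.
\end{proof}

The next lemma is the reason why no contradiction argument is needed.

\begin{lemma}\label{lem:carrier}
Assume \eqref{eq:kinetic}, and let $\sum_k\F_k=0$. For all sufficiently small $\eps$ there is a divergence-free $\Psi_\eps\in X$ such that $\Psi_\eps=\mu_n^\eps$ in each $K_n^\eps$, $F_k(\Psi_\eps)=\F_k$ for all $k$, and
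\begin{equation}\label{eq:hopf}
\|\nabla\Psi_\eps\|_{L^2}\le C,\qquad
\big\||\Psi_\eps|\,|v|\big\|_{L^2}\le\tfrac14\|\nabla v\|_{L^2}\quad\forall v\in X .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a vector potential.} Since $\partial\Omega$ is connected, so is $\R^3\setminus\overline\Omega$. Hence, for each $k<M$, there is a closed polygon that meets $\partial\Omega$ only twice, entering $\Omega$ through $\Gamma_M$ and leaving through $\Gamma_k$, both times at a right angle. Mollify its unit tangent measure on a small scale. This gives a divergence-free $j_k\in\mathcal C_c^\infty(\R^3;\R^3)$ that vanishes near $\Gamma_W$, with flux $1$ through $\Gamma_k$, $-1$ through $\Gamma_M$ and $0$ through the other outlets. Put
\[
j=\sum_{k<M}\F_kj_k,\qquad b=\nabla\times(-\Delta)^{-1}j .
\]
Then $b$ is smooth, $\nabla\times b=j$, and $F_k(j)=\F_k$ for all $k$. In each cylinder $\Omega_k$, subtract from $b$ the gradient of $\zeta_k(z)(z-\ell_k)\,b\cdot e_z$. The new field, still called $b$, is smooth in $\overline\Omega$, has the same curl, and satisfies $b\cdot\nu=0$ on every outlet.

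\emph{Step 2: Hopf's cut-off.} Let $d=\operatorname{dist}(\cdot,\Gamma_W)$. The wall is of class $\mathcal C^2$ and is cylindrical near the outlets. So, for small $t_0$, the layer $\Sigma=\{x\in\overline\Omega:d(x)<t_0\}$ has normal coordinates $x=s-t\nu(s)$, with $s\in\Gamma_W$ and $0\le t<t_0$, whose Jacobian is bounded above and below. In $\Sigma$ the function $d=t$ is of class $\mathcal C^2$, and near the outlets it does not depend on $z$. Hardy's inequality on the normal segments gives
\begin{equation}\label{eq:hardy}
\|v/d\|_{L^2(\Sigma)}\le C\|\nabla v\|_{L^2}\qquad\forall v\in X .
\end{equation}
We take $t_0$ so small that $j=0$ in $\Sigma$.

Let $\eta>0$. Because $\int_0^{t_0}dt/t=\infty$, there is $\vartheta\in\mathcal C_c^\infty([0,t_0))$ with $\vartheta=1$ near $0$ and $|\vartheta'(t)|\le\eta/t$. Set $\theta=\vartheta(d)$. As $\theta j=0$, we have
\[
\Psi:=\nabla\times(\theta b)=\nabla\theta\times b\in\mathcal C^1(\overline\Omega;\R^3).
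\]
This field is divergence-free and vanishes near $\Gamma_W$. On $\Gamma_k$ both $\nabla\theta$ and $b$ are tangential, so $\Psi$ is normal. Thus $\Psi\in X$. The field $(1-\theta)b$ vanishes near the rim of $\Gamma_k$ and has curl $j-\Psi$, so Stokes' theorem gives $F_k(\Psi)=F_k(j)=\F_k$. Finally, $\Psi$ is supported in $\Sigma$ and $|\Psi|\le\eta\|b\|_{L^\infty}/d$. By \eqref{eq:hardy} we can fix $\eta$, independently of $\eps$, so that
\[
\big\||\Psi|\,|v|\big\|_{L^2}\le\tfrac18\|\nabla v\|_{L^2}\qquad\forall v\in X .
\]

\emph{Step 3: the particles.} Apply Lemma \ref{lem:correction} to $\Psi$ with $m_n=\mu_n^\eps$, and put $\Psi_\eps=\Psi-Z$. By \eqref{eq:kinetic}, $\|\nabla Z\|_{L^2}\le C$. Moreover, for $v\in X$,
\[
\big\||Z|\,|v|\big\|_{L^2}\le\|Z\|_{L^3}\|v\|_{L^6}\le C\eps\|\nabla v\|_{L^2}.
\]
Hence \eqref{eq:hopf} holds as soon as $C\eps\le1/8$.
\end{proof}

\subsection{Stokes correctors and the test functions}

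\begin{proposition}\label{prop:test}
For every $\varphi\in X$ there are fields $\varphi_\eps\in X_\eps$, equal to $\varphi$ on $\partial\Omega$, such that as $\eps\to0$
\begin{equation}\label{eq:test1}
\varphi_\eps\wto\varphi\ \text{ in }H^1(\Omega;\R^3),\qquad\nabla\cdot\varphi_\eps\to\nabla\cdot\varphi\ \text{ in }L^2(\Omega).
\end{equation}
Assume in addition \eqref{eq:kinetic} and \eqref{eq:densities}. If the fields $u_\eps\in H^1(\Omega;\R^3)$ are divergence-free, equal $\mu_n^\eps$ in each $K_n^\eps$, and converge weakly in $H^1$ to $u$ along a sequence $\eps\to0$, then
\begin{equation}\label{eq:test2}
\int\nabla u_\eps:\nabla\varphi_\eps\to\int\nabla u:\nabla\varphi+\int(\G u-\J)\cdot\varphi .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} Let $\chi_n=1$ where $|x-\xi_n^\eps|\le\delta_0\eps^3$, let $\chi_n=0$ where $|x-\xi_n^\eps|\ge\delta_0\eps^2$, and in between let
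\[
\chi_n(x)=\frac1{|\log\eps|}\log\frac{\delta_0\eps^2}{|x-\xi_n^\eps|}.
\]
Then $\chi_n$ is supported in $B_n^\eps$, the set $E_\eps=\bigcup_n\operatorname{supp}\chi_n$ has measure at most $C\eps^3$, and
\[
\kappa_\eps:=\|\nabla\chi_n\|_{L^3}=(4\pi)^{1/3}|\log\eps|^{-2/3}\to0 .
\]
Let $(\psi_n[V],q_n[V])$ be the Stokes flow of Appendix \ref{app:cell}, which has velocity $V$ in $K_n$, and put
\[
\psi_n^\eps(x)=\psi_n[\bar\varphi_n]\Big(\frac{x-\xi_n^\eps}{\eps^3}\Big),\qquad
q_n^\eps(x)=\frac1{\eps^3}\,q_n[\bar\varphi_n]\Big(\frac{x-\xi_n^\eps}{\eps^3}\Big).
\]
By Lemma \ref{lem:cell}, scaling and \eqref{eq:SP},
\begin{equation}\label{eq:scaled}
\|\psi_n^\eps\|_{L^6(\R^3)}+\|\nabla\psi_n^\eps\|_{L^2(\R^3)}+\|q_n^\eps\|_{L^2(\operatorname{supp}\nabla\chi_n)}
\le C\eps^{3/2}|\bar\varphi_n|\le C\|\varphi\|_{L^2(B_n^\eps)} .
\end{equation}
Define
\[
\varphi_\eps=\varphi-r_\eps-w_\eps,\qquad r_\eps=\sum_n\chi_n(\varphi-\bar\varphi_n),\qquad w_\eps=\sum_n\chi_n\psi_n^\eps .
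\]
Both $r_\eps$ and $w_\eps$ belong to $H_0^1(\Omega;\R^3)$. In $K_n^\eps$ we have $\chi_n=1$ and $\psi_n^\eps=\bar\varphi_n$, so $\varphi_\eps\in X_\eps$.

\emph{Step 2: proof of \eqref{eq:test1}.} On each ball use $\|g\nabla\chi_n\|_{L^2}\le\kappa_\eps\|g\|_{L^6(B_n^\eps)}$, together with \eqref{eq:SP}, \eqref{eq:scaled} and $\nabla\cdot\psi_n^\eps=0$. Summing squares, we find
\[
\|\nabla r_\eps\|_{L^2}\le\|\nabla\varphi\|_{L^2(E_\eps)}+C\kappa_\eps\|\nabla\varphi\|_{L^2},\qquad
\|\nabla w_\eps\|_{L^2}\le C\|\varphi\|_{L^2},\qquad
\|\nabla\cdot w_\eps\|_{L^2}\le C\kappa_\eps\|\varphi\|_{L^2}.
\]
Since $|E_\eps|\to0$ and $w_\eps$ is supported in $E_\eps$, it follows that $r_\eps\to0$ strongly and $w_\eps\wto0$ weakly in $H^1$. This proves \eqref{eq:test1}.

\emph{Step 3: proof of \eqref{eq:test2}.} Fix $n$. Write $\bar u_n$ for the mean of $u_\eps$ over $B_n^\eps$, and let $h=u_\eps-\bar u_n$. The field $\chi_nh$ equals $\mu_n^\eps-\bar u_n$ in $K_n^\eps$ and has divergence $h\cdot\nabla\chi_n$. Green's formula \eqref{eq:green}, rescaled, and the symmetry of $\G_n$ give
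\[
\eps^3\,\G_n(\mu_n^\eps-\bar u_n)\cdot\bar\varphi_n=\int\nabla\psi_n^\eps:\nabla(\chi_nh)-\int q_n^\eps\,h\cdot\nabla\chi_n .
\]
Subtract this from $\int\nabla u_\eps:\nabla(\chi_n\psi_n^\eps)$. As $\nabla u_\eps=\nabla h$, the terms in which $\chi_n$ is not differentiated cancel. Therefore
\begin{align*}
\Big|\int\nabla u_\eps:\nabla(\chi_n\psi_n^\eps)-\eps^3\,\G_n(\mu_n^\eps-\bar u_n)\cdot\bar\varphi_n\Big|
&\le\int|\nabla\chi_n|\Big(|\nabla h|\,|\psi_n^\eps|+\big(|\nabla\psi_n^\eps|+|q_n^\eps|\big)|h|\Big)\\
&\le C\kappa_\eps\|\nabla u_\eps\|_{L^2(B_n^\eps)}\|\varphi\|_{L^2(B_n^\eps)},
\end{align*}
by H\"older's inequality with exponents $3,2,6$, and by \eqref{eq:SP} and \eqref{eq:scaled}. The sum over $n$ of the right-hand sides is at most $C\kappa_\eps\|\nabla u_\eps\|_{L^2}\|\varphi\|_{L^2}$, which tends to $0$. Since $u_\eps\to u$ in $L^2$, Lemma \ref{lem:densities} now yields
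\[
\int\nabla u_\eps:\nabla w_\eps\to\int(\J-\G u)\cdot\varphi .
\]
Together with $r_\eps\to0$ in $H^1$, this is \eqref{eq:test2}.
\end{proof}

\section{Uniform bounds and proof of the homogenization theorem}\label{sec:proofs}

\subsection{The problems at fixed \texorpdfstring{$\eps$}{epsilon}: uniform bounds}

The following result plays the role of \cite[Theorems 4.3 and 4.5]{HMS}. It makes no assumption on the particles near the outlets.

\begin{theorem}\label{thm:bounds}
Assume \eqref{eq:kinetic}, and consider either of the two problems. There are $\eps_0>0$ and $C>0$ such that the following holds for $\eps<\eps_0$.
\begin{itemize}[itemsep=0pt]
\item[\textup{(i)}] Every weak solution satisfies $\|\nabla u_\eps\|_{L^2}\le C$.
\item[\textup{(ii)}] Under \textup{(J)}, a weak solution exists, and every weak solution satisfies $\|\Phi_\eps\|_{L^2}+\max_k|p_k^\eps|\le C$.
\end{itemize}
\end{theorem}

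\begin{proof}
We first put the two problems in a common form. For the flux problem, let $\Psi_\eps$ be given by Lemma \ref{lem:carrier}, and set
\[
\mathcal L(\varphi)=\int f\cdot\varphi,\qquad T\varphi=\big(\nabla\cdot\varphi,F_1(\varphi),\dots,F_{M-1}(\varphi)\big),\qquad Y=L^2(\Omega_\eps)\times\R^{M-1}.
\]
For the pressure drop problem, let $\Psi_\eps$ be given by Lemma \ref{lem:carrier} with zero fluxes, and set
\[
\mathcal L(\varphi)=\int f\cdot\varphi-\sum_kp_kF_k(\varphi),\qquad T\varphi=\nabla\cdot\varphi,\qquad Y=L^2(\Omega_\eps).
\]
In both cases let $\mathcal H$ be the kernel of $T:X_\eps\to Y$, and define
\[
\langle\mathcal N(u),\varphi\rangle=\int\nabla u:\nabla\varphi+\int((\nabla\times u)\times u)\cdot\varphi-\mathcal L(\varphi).
\]
A weak solution is then the same as a pair $u_\eps\in\Psi_\eps+\mathcal H$, $\Lambda\in Y$, such that
\begin{equation}\label{eq:abstract}
\langle\mathcal N(u_\eps),\varphi\rangle=(\Lambda,T\varphi)_Y\qquad\forall\varphi\in X_\eps .
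\end{equation}
Here $\Lambda=(\Phi_\eps,-p_1^\eps,\dots,-p_{M-1}^\eps)$ in the first case and $\Lambda=\Phi_\eps$ in the second.

(i) For any $u\in X$ we have $((\nabla\times u)\times u)\cdot u=0$ and $|\nabla\times u|\le2|\nabla u|$. So \eqref{eq:hopf} gives
\begin{equation}\label{eq:energy}
\begin{aligned}
\langle\mathcal N(u),u-\Psi_\eps\rangle
&=\|\nabla u\|_{L^2}^2-\int\nabla u:\nabla\Psi_\eps-\int((\nabla\times u)\times u)\cdot\Psi_\eps-\mathcal L(u-\Psi_\eps)\\
&\ge\tfrac12\|\nabla u\|_{L^2}^2-C\|\nabla u\|_{L^2}-C .
\end{aligned}
\end{equation}
For $u=u_\eps$ the left-hand side vanishes by \eqref{eq:abstract}, which proves (i).

(ii) We claim that $T$ is onto, with a right inverse bounded uniformly in $\eps$. It suffices to treat the flux problem. Let $g\in L^2(\Omega_\eps)$, extended by zero, and $c\in\R^{M-1}$. By \eqref{eq:omega}, the field
\[
v_0=\sum_{k<M}c_k\omega_k+\Big(\int g-\sum_{k<M}c_k\Big)\omega_M
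\]
has flux $c_k$ through $\Gamma_k$ for $k<M$, and $g-\nabla\cdot v_0$ has zero mean. By (D) in $\Omega$, we can add to $v_0$ a field in $H_0^1(\Omega;\R^3)$ to obtain $v\in X$ with $\nabla\cdot v=g$ and $\|v\|_{H^1}\le C(\|g\|_{L^2}+|c|)$. Apply Lemma \ref{lem:correction} to $v$ with $m_n=0$. Then $v-Z\in X_\eps$ obeys the same bound and $T(v-Z)=(g,c)$. This proves the claim.

By the claim and \eqref{eq:abstract}, every weak solution satisfies
\[
\|\Lambda\|_Y\le C\|\mathcal N(u_\eps)\|_{X_\eps^*}\le C\big(1+\|\nabla u_\eps\|_{L^2}^2\big)\le C .
\]

Existence follows by Galerkin's method. By \eqref{eq:energy}, $\langle\mathcal N(\Psi_\eps+v),v\rangle>0$ for $v$ on a large sphere of $\mathcal H$. Brouwer's theorem therefore provides Galerkin approximations inside this sphere \cite[Chapter II, Lemma 1.4]{Temam}. Since $H^1\subset L^4$ is compact, a subsequence converges weakly to some $v\in\mathcal H$ such that $\mathcal N(\Psi_\eps+v)$ vanishes on $\mathcal H=\ker T$. As $T$ is onto, this functional factors through $T$, which is \eqref{eq:abstract}.
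\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The conditions $u_\eps\in X$, $\nabla\cdot u_\eps=0$ and, in the flux problem, $F_k(u_\eps)=\F_k$ pass to the weak limit.

Let $\varphi\in X$, and insert the field $\varphi_\eps$ of Proposition \ref{prop:test} in \eqref{eq:weak}. The limit of the viscous term is given by \eqref{eq:test2}. The pressure term converges because $\Phi_\eps\wto\Phi$ weakly and $\nabla\cdot\varphi_\eps\to\nabla\cdot\varphi$ strongly in $L^2$. The convective term and the force term converge because $\nabla\times u_\eps\wto\nabla\times u$ in $L^2$, while $u_\eps\to u$ and $\varphi_\eps\to\varphi$ in $L^4$ by Rellich's theorem. Since $F_k(\varphi_\eps)=F_k(\varphi)$, we conclude that
\[
\lim_{\eps\to0}\sum_{k=1}^Mp_k^\eps F_k(\varphi)
=\int f\cdot\varphi-\int\nabla u:\nabla\varphi-\int\big((\nabla\times u)\times u+\G u-\J\big)\cdot\varphi+\int\Phi\,\nabla\cdot\varphi .
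\]
The choice $\varphi=\omega_k$ shows that $p_k^\eps$ has a limit $p_k$. For general $\varphi\in X$, the same identity is then \eqref{eq:limit}. \qed

\appendix
\section{Appendix}

\subsection{Stokes flow past one particle}\label{app:cell}

We recall the classical solvability of the exterior Stokes problem \cite[Theorem V.2.1]{Galdi}. For each $V\in\R^3$ there is a unique pair $(\psi,q)=(\psi_n[V],q_n[V])$ on $\R^3\setminus\overline{K_n}$, with $\psi\in L^6$ and $\nabla\psi,q\in L^2$, such that
\[
-\Delta\psi+\nabla q=0,\quad\nabla\cdot\psi=0\quad\text{in }\R^3\setminus\overline{K_n},\qquad\psi=V\quad\text{on }\partial K_n .
\]
The resistance matrix is defined by
\begin{equation}\label{eq:drag}
\G_nV=\int_{\partial K_n}(\partial_\nu\psi-q\nu),
\end{equation}
where $\nu$ points into $K_n$. We extend $(\psi,q)$ by $(V,0)$ in $K_n$. Then $\psi$ is a divergence-free element of
\[
D^{1,2}=\{w\in L^6(\R^3;\R^3):\nabla w\in L^2(\R^3)\},
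\]
a space on which $\|w\|_{L^6(\R^3)}\le C\|\nabla w\|_{L^2(\R^3)}$. For every $w\in D^{1,2}$ that equals a constant vector $W$ in $K_n$, we have Green's formula
\begin{equation}\label{eq:green}
\int_{\R^3}\nabla\psi:\nabla w-\int_{\R^3}q\,\nabla\cdot w=\G_nV\cdot W .
\end{equation}
For compactly supported $w$ this is an integration by parts, and the general case follows by truncating $w$ at infinity.

\begin{lemma}\label{lem:cell}
The matrix $\G_n$ is symmetric and, with $C$ depending only on $\delta_0$,
\[
|\G_n|\le C,\qquad\|\nabla\psi_n[V]\|_{L^2(\R^3)}+\|q_n[V]\|_{L^2(\R^3\setminus B(0,\delta_0))}\le C|V| .
\]
\end{lemma}

\begin{proof}
Taking $w=\psi_n[W]$ in \eqref{eq:green} gives $\G_nV\cdot W=\int_{\R^3}\nabla\psi_n[V]:\nabla\psi_n[W]$, so $\G_n$ is symmetric. Next take for $w$ the field $Z$ that Lemma \ref{lem:local}, with $K=B(0,\delta_0)$, associates with the constant $V$. Then
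\[
\|\nabla\psi\|_{L^2(\R^3)}^2=\G_nV\cdot V=\int_{\R^3}\nabla\psi:\nabla Z\le C|V|\,\|\nabla\psi\|_{L^2(\R^3)} .
\]
This bounds $\nabla\psi$ and $\G_n$.

For the pressure, let $g=q$ outside $B(0,\delta_0)$ and $g=0$ inside. The field $v=\nabla\Delta^{-1}g\in D^{1,2}$ satisfies $\nabla\cdot v=g$ and, by Plancherel's theorem, $\|\nabla v\|_{L^2(\R^3)}=\|g\|_{L^2(\R^3)}$. Let $Z$ be given by Lemma \ref{lem:local} for this $v$, again with $K=B(0,\delta_0)$. Then $w=v-Z$ vanishes in $K_n$ and has divergence $g$, so \eqref{eq:green} gives
\[
\|g\|_{L^2(\R^3)}^2=\int_{\R^3}\nabla\psi:\nabla w\le C|V|\,\|g\|_{L^2(\R^3)} .\qedhere
\]
\end{proof}

\subsection{Convergence of the capacity densities}

\begin{lemma}\label{lem:densities}
Assume \eqref{eq:kinetic} and \eqref{eq:densities}. Then $\G$ is bounded. If $u_\eps\to u$ in $L^2(\Omega;\R^3)$ and $\bar u_n$ is the mean of $u_\eps$ over $B_n^\eps$, then for every $\varphi\in H^1(\Omega;\R^3)$
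\[
\eps^3\sum_n\G_n(\bar u_n-\mu_n^\eps)\cdot\bar\varphi_n\to\int(\G u-\J)\cdot\varphi .
\]
\end{lemma}

\begin{proof}
On $B_n^\eps$ put $G_\eps=\eps^3|B_n^\eps|^{-1}\G_n$ and $J_\eps=G_\eps\mu_n^\eps$, and let both vanish outside these balls. By Lemma \ref{lem:cell} and \eqref{eq:kinetic}, $G_\eps$ is bounded in $L^\infty$ and $J_\eps$ is bounded in $L^2$. A function $\phi\in\mathcal C_c^\infty(\Omega)$ varies by $O(\eps)$ on each ball, so $\int\phi\,G_\eps$ and $\int\phi\,J_\eps$ differ by $O(\eps)$ from the sums in \eqref{eq:densities}. Hence $G_\eps\to\G$ weakly-$*$ in $L^\infty$ and $J_\eps\wto\J$ in $L^2$. It follows that $G_\eps u_\eps-J_\eps\wto\G u-\J$ in $L^2$. The sum in the statement equals
\[
\sum_n\int_{B_n^\eps}(G_\eps u_\eps-J_\eps)\cdot\bar\varphi_n=\int(G_\eps u_\eps-J_\eps)\cdot\varphi+O(\eps),
\]
because $\|\varphi-\bar\varphi_n\|_{L^2(B_n^\eps)}\le C\eps\|\nabla\varphi\|_{L^2(B_n^\eps)}$. The conclusion follows.
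\end{proof}

\phantomsection
\end{document}
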